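\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Band}{\mathsf{Band}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hot}{\mathsf{Hot}}
\DeclareMathOperator{\Pro}{\mathsf{pro}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\newcommand{\md}{\text{--}\mathsf{mod}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
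\newcommand{\YY}{\mathbb{Y}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\Dn}{\Delta_{\mathsf{nd}}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Relative singularity category of a nodal curve]
{Relative singularity category of a nodal curve via a trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Burban and Kalck describing the
relative singularity category of the Auslander resolution of a nodal curve.
The classification of strings and bands is replaced by a short argument with a
trace form. Neither negative K--theory nor dg algebras are used.
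\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a nodal curve over an algebraically closed field $\kk$, with singular
locus $Z=\{x_1,\dots,x_p\}$. By results of Buchweitz \cite{Buchweitz} and Orlov
\cite{Orlov}, the quotient $D^b(\Coh(Y))/\Perf(Y)$ is, up to direct summands, a
product of $p$ copies of the stable category of maximal Cohen--Macaulay modules
over $O=\kk\llbracket u,v\rrbracket/(uv)$. This note is concerned with the
non-commutative counterpart of this fact, found by Burban and Kalck \cite{BK}.

Put $\kF=\kO\oplus\kI_Z$, where $\kI_Z$ is the ideal sheaf of $Z$, and let
$\kA={\mathcal End}_Y(\kF)$ and $\YY=(Y,\kA)$. Denote by $\cP(Y)$ the essential
image of $\kF\otimes^{\mathbb L}_Y-\colon\Perf(Y)\to D^b(\Coh(\YY))$. The
\emph{relative singularity category} and its local model are
\[
\Delta_Y(\YY):=\left(\frac{D^b(\Coh(\YY))}{\cP(Y)}\right)^{\omega}
\qquad\text{and}\qquad
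\Dn:=\frac{\Hot^b(\Pro(A))}{\Hot^b(\add(P_*))}.
\]
Here $\omega$ denotes the idempotent completion, which is triangulated by
\cite{BS}, $A$ is the completed path algebra of the quiver with relations
\[
\xymatrix{
{-} \ar@/^/[rr]^{\alpha} && {\ast} \ar@/^/[ll]^{\beta} \ar@/_/[rr]_{\delta}
&& {+} \ar@/_/[ll]_{\gamma}}
\qquad \delta\alpha=0,\quad \beta\gamma=0,
\]
and $P_-,P_*,P_+$ are the indecomposable projective $A$--modules. The main
result of \cite{BK} consists of the following statements, all of which we prove.
\begin{enumerate}
\item[(I)] The category $\Delta_Y(\YY)$ is triangle equivalent to the product of
$p$ copies of $\Dn$.
\item[(II)] The category $\Dn$ is $\Hom$--finite and idempotent complete, with
Grothendieck group $\ZZ^2$.
\item[(III)] Its indecomposable objects are the shifts of $P_\pm$ and of the
minimal strings $\kS_\pm(l)$ of Definition \ref{D:string}. They are pairwise
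non-isomorphic, and the morphism spaces between them are given by Theorem
\ref{T:main}.
\item[(IV)] The image in $\Dn$ of an indecomposable object of $\Hot^b(\Pro(A))$
is zero, indecomposable, or of the form $P_\sigma[n]\oplus P_\tau[m]$ with
$\sigma,\tau\in\{+,-\}$.
\end{enumerate}

In \cite{BK} (see also \cite{Kalck}), statements (III) and (IV) rest on the
classification of all indecomposable complexes over a nodal algebra, which Burban
and Drozd \cite{Nodal} obtained from a matrix problem. Idempotent completeness is
deduced from negative K--theory, and (I) uses the extension theorem of Thomason
and Trobaugh. The shortest other route to (II) and (III) known to us goes through
the theorem of Kalck and Yang \cite{KY}, proved by recollements and $A_\infty$
Koszul duality, that $\Dn$ is the perfect derived category of a dg Auslander
algebra. For the node, this is the path algebra of an oriented $2$--cycle with
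arrows of degree $-1$, so the classification theorem of Keller, Yang and Zhou
\cite[Section 3]{KYZ} applies. That route gives neither (I) nor (IV).

Our proof uses none of these results. It has two ingredients.
\begin{itemize}
\item An indecomposable complex of projective $A$--modules contains
\emph{at most two} summands $P_\pm$, counted over all degrees. If there were three,
a trace form would produce an endomorphism contradicting the locality of the
endomorphism ring (Section \ref{S:trace}).
\item In the Verdier quotients above, $\Hom(M,N[n])$ vanishes for large $n$.
Descending induction on $n$ along a single triangle then proves (I) in Section
\ref{S:global}, and computes the morphism spaces in Section \ref{S:local}.
\end{itemize}
Beyond this, only standard homological algebra and the basic facts on
Krull--Schmidt categories are needed. The Auslander--Reiten quiver of $\Dn$ and
its description by a gentle algebra follow as consequences. We do not reprove the
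versions of localization and of idempotent completeness for more general
singularities, which serve as tools in \cite[Sections 2 and 3]{BK}.

\medskip
\noindent
\emph{Attribution}. The minimal strings, their orthogonality to $P_*$ and the
triangles of Lemma \ref{L:string} come from \cite{BK}. The truncation argument in
Lemma \ref{L:quot} is familiar from singularity categories and from silting
reduction, compare \cite{IY}. Our trace is a variant of Rosenlicht's residue
pairing at a node; similar forms on ribbon graph orders were used by Gnedin
\cite{Gnedin}. The idea of testing a lifting problem against the traces of
elements of a local endomorphism ring goes back to Atiyah \cite{Atiyah}, see also
Crawley-Boevey \cite{CB}. Its use in Proposition \ref{P:two} seems to be new.

\section{Generalities and reduction to the local case}\label{S:global}

The characteristic of $\kk$ is arbitrary. A curve is a reduced separated
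$\kk$--scheme of finite type and pure dimension one, not necessarily proper or
irreducible. It is quasi-projective, so its perfect complexes are represented by
bounded complexes of vector bundles. Modules are finitely generated left modules.
A triangulated subcategory is \emph{thick} if it is closed under direct summands.

\begin{lemma}\label{L:quot}
Let $\mathsf A$ be an abelian category and $\cP$ a full triangulated subcategory
of $D=D^b(\mathsf A)$.

\noindent
(a) If $N\in D$ satisfies $\Hom_D(\cP,N)=0$, then
$\Hom_D(M,N)\to\Hom_{D/\cP}(M,N)$ is bijective for all $M\in D$.

\noindent
(b) Suppose that $\mathsf A$ has global dimension $m<\infty$ and that every object
of $\cP$ is isomorphic to a bounded complex whose terms belong to $\cP$. Then
$\Hom_{D/\cP}(M,N[n])=0$ for all $M,N\in\mathsf A$ and $n>2m$.
\end{lemma}

\begin{proof}
Part (a) is \cite[Proposition II.2.3.3]{Verdier}. For (b), write a morphism
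$M\to N[n]$ of $D/\cP$ as $s^{-1}f$, where $f\colon M\to N'$ and
\[
N[n]\stackrel{s}\lar N'\stackrel{q}\lar C\lar N[n+1]
\]
is a triangle in $D$, with $C$ a bounded complex whose terms lie in $\cP$. Let
$\iota\colon C'\to C$ be the inclusion of the terms of degree at least $-m$. Then
$C'\in\cP$, and the bound on the global dimension gives
\[
\Hom_D(M,C/C')=\Hom_D(C',N[n+1])=\Hom_D(M,N[n])=0.
\]
By the first vanishing $qf=\iota g$ for some $g\colon M\to C'$, and by the second
$\iota=qh$ for some $h\colon C'\to N'$. Thus $f-hg$ factors through $s$, so it is
zero by the third. Hence $f$ factors through $C'$ and vanishes in $D/\cP$.
\end{proof}

Next, we fix notation for $A$. Paths are composed from right to left,
$P_i=Ae_i$, and $S_i$ is the simple top of $P_i$. Put
\[
u=\gamma\delta,\qquad v=\alpha\beta,\qquad t=u+v+\delta\gamma+\beta\alpha .
\]
Then $e_*Ae_*=O$, the element $t$ is central, and $A$ is free over
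$R=\kk\llbracket t\rrbracket$ with basis
$e_+,e_-,e_*,u,\alpha,\beta,\gamma,\delta$. This basis shows that $S_+$, $S_-$ and
$S_*$ have the projective resolutions
\begin{equation}\label{E:res}
P_-\xrightarrow{\cdot\beta}P_*\xrightarrow{\cdot\gamma}P_+,\qquad
P_+\xrightarrow{\cdot\delta}P_*\xrightarrow{\cdot\alpha}P_-,\qquad
P_-\oplus P_+\xrightarrow{(\cdot\beta\ \cdot\delta)}P_*.
\end{equation}
So $A$ has global dimension two and $\Hot^b(\Pro(A))\simeq D^b(A\md)$.

For $x\in Z$, identify $\widehat\kO_x$ with $O$. Then
$\widehat\kF_x=O\oplus(u)\oplus(v)$ and $\widehat\kA_x\cong A$. Here $\gamma,\alpha$
are the inclusions of $(u),(v)$ into $O$, and $\delta,\beta$ are the surjections
in the other direction given by multiplication with $u,v$. As an $A$--module,
$\widehat\kF_x$ is $P_*$. Away from $Z$ we have $\kF=\kO^2$ and
$\kA=\mathsf{Mat}_2(\kO)$. By the local-to-global spectral sequence for $\Ext$, the
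category $\Coh(\YY)$ has finite global dimension.

Let $e$ be the projection of $\kF$ onto $\kO$, so that $\kF\cong\kA e$. For
$\kR\in\Perf(Y)$ and $\kN\in D^b(\Coh(\YY))$ there is the adjunction
\begin{equation}\label{E:adj}
\Hom_\YY(\kF\otimes^{\mathbb L}_Y\kR,\kN)\cong\Hom_Y(\kR,e\kN).
\end{equation}
Since $e\kF=\kO$, the functor $\kF\otimes^{\mathbb L}_Y-$ is fully faithful and
$\cP(Y)$ is triangulated. Completion at the points of $Z$ is exact and defines a
triangle functor
\[
\Phi\colon D^b(\Coh(\YY))\lar D^b(A\md)^p,
\]
which maps $\cP(Y)$ into $\Hot^b(\add(P_*))^p$. Both of these subcategories satisfy
the hypothesis of Lemma \ref{L:quot}(b). An $A$--module of finite length can be
regarded as a sheaf supported at $x\in Z$. We write $S_{x,i}$ for the sheaf obtained
from $S_i$.

\begin{lemma}\label{L:gen}
(a) The category $\cP(Y)$ and the sheaves $S_{x,i}$ generate $D^b(\Coh(\YY))$ as a
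thick subcategory.

\noindent
(b) The map $\Hom(S_{x,i},\kN)\to\Hom(\Phi S_{x,i},\Phi\kN)$ is bijective for all
$\kN\in D^b(\Coh(\YY))$.
\end{lemma}

\begin{proof}
(a) Let $\mathsf T$ be the thick subcategory they generate. The only simple
$\kA$--module at a smooth point $y$ is $\kF\otimes\kk(y)$, which lies in $\cP(Y)$.
So $\mathsf T$ contains all modules of finite length, and it remains to treat a
torsion-free coherent $\kA$--module $\kM$. Let $\kK$ be the sheaf of rational
functions. As $\kA\otimes\kK=\mathsf{Mat}_2(\kK)$, we can write
$\kF^n\otimes\kK=(\kM\otimes\kK)\oplus\kW$ for some $n$ and $\kW$. The coherent
submodules $\kF^n$ and $\kM\oplus(\kW\cap\kF^n)$ agree at the generic points, so
their intersection has finite colength in both. The first belongs to $\mathsf T$.
Hence so do the second and its summand $\kM$.

(b) We may assume that $\kN$ is a shift of a sheaf $\kM$. The sheaves
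${\mathcal Ext}^n_\kA(S_{x,i},\kM)$ are coherent and supported at $x$. Therefore
$\Ext^n_\kA(S_{x,i},\kM)=\Ext^n_{\kA_x}(S_i,\kM_x)$, and this $\kO_x$--module has
finite length. It thus equals its completion, which is
$\Ext^n_A(S_i,\widehat\kM_x)$ by flat base change.
\end{proof}

\begin{theorem}\label{T:blocks}
The functor $\Phi$ induces a triangle equivalence
$\Delta_Y(\YY)\to(\Dn^{\omega})^p$.
\end{theorem}

\begin{proof}
We work in the Verdier quotients $D^b(\Coh(\YY))/\cP(Y)$ and $\Dn^p$. Fix a simple
module $\kM$ supported in $Z$, and call $\kN$ \emph{good} if
$\Hom(\kM,\kN)\to\Hom(\Phi\kM,\Phi\kN)$ is bijective. Let $x\in Z$, $S=S_{x,*}$ and
$T=S_{x,+}\oplus S_{x,-}$.

\smallskip\noindent
1. We have $eT=0$. So $T$ is right orthogonal to $\cP(Y)$ by \eqref{E:adj}, and
$\Phi T$ is right orthogonal to all shifts of $P_*$. By Lemmas \ref{L:quot}(a) and
\ref{L:gen}(b), all shifts of $T$ are good.

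\smallskip\noindent
2. The ideal $(u+v)\subset O$ is invertible and of finite colength, so it defines
an effective Cartier divisor $H$ on $Y$ supported at $x$. The module
$B=\kF/\kF(-H)=P_*/tP_*$ belongs to $\cP(Y)$. It has the basis
$e_*,\beta,\delta,u$, which gives exact sequences
\[
0\to\rad B\to B\to S\to0\qquad\text{and}\qquad 0\to S\to\rad B\to T\to0 .
\]
In the quotient we get $\rad B\cong S[-1]$ and a triangle
$S\to S[-1]\to T\to S[1]$. Its rotations form the sequence
\[
T[n]\lar S[n+1]\lar S[n]\lar T[n+1]\lar S[n+2].
\]
By the five lemma, $S[n]$ is good if $S[n+1]$ and $S[n+2]$ are. For $n\gg0$ the
object $S[n]$ is good, since both morphism spaces vanish by Lemma \ref{L:quot}(b).
Hence all shifts of $S$ are good.

\smallskip\noindent
3. Applying Lemma \ref{L:gen}(a) first to $\kN$ and then to $\kM$, we see that
$\Phi$ is fully faithful on the quotient, and hence on its idempotent completion.
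The essential image of the latter is thick. In each factor it contains $S_*[-1]$,
which is isomorphic to $P_-\oplus P_+$ by \eqref{E:res}. Since $P_-$ and $P_+$
generate $\Dn$, the functor is essentially surjective.
\end{proof}

\section{On indecomposable complexes of projective $A$--modules}\label{S:trace}

Let $J=Ae_*A$. Then $t\in J$ and $A/J=\kk e_+\times\kk e_-$. We denote reduction
modulo $J$ by a bar, so that $\overline P_\pm=S_\pm$ and $\overline P_*=0$. For an
endomorphism $f$ of a projective $A$--module $M$, put
\[
\tr(f):=\tr_R(f\,|\,e_+M)-\tr_R(f\,|\,e_-M)\in R .
\]
Clearly $\tr(gf)=\tr(fg)$ for morphisms $f\colon M\to N$ and $g\colon N\to M$
between projective modules.

\begin{lemma}\label{L:dual}
Let $M$ and $N$ be projective $A$--modules.

\noindent
(a) The rule $g\mapsto\tr(g\circ-)$ defines a bijection
\[
\Hom_A(N,JM)\lar\Hom_R\bigl(\Hom_A(M,N),tR\bigr).
\]
(b) If $g\colon N\to M$ satisfies $\tr(gf)=0$ for all $f\colon M\to N$, then $g=0$.

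\noindent
(c) For $f\in\End_A(M)$ we have
$\tr(f)\equiv\tr_\kk(\bar f\,|\,e_+\overline M)-\tr_\kk(\bar f\,|\,e_-\overline M)$
modulo $t$.
\end{lemma}

\begin{proof}
Write $\tr(a)$ for the trace of right multiplication by $a$ on $A$. The
$R$--modules $e_+A$ and $e_-A$ have the bases $e_+,\delta$ and $e_-,\beta$. Hence
the arrows have trace zero, and
\[
\tr(e_\pm)=\pm1,\qquad\tr(e_*)=0,\qquad\tr(u)=t,\qquad\tr(v)=-t.
\]
It follows that the two rows below are $R$--bases of $A$ and $J$ which are dual
under the pairing $(a,b)\mapsto t^{-1}\tr(ab)$:
\[
\begin{array}{c|cccccccc}
A& e_+& e_-& e_*& u&\alpha&\beta&\gamma&\delta\\ \hline
J& te_+&-te_-&-v& e_*&-\beta&-\alpha&\delta&\gamma
\end{array}
\]
This proves (a) for $M=N=A$. The general case follows, because the map is natural
and both sides are additive in $M$ and $N$. For (b), apply (a) to $tg$. For (c), it
suffices to consider $M=P_+,P_-,P_*$, where the claim follows from the displayed
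values of $\tr$.
\end{proof}

Let $(X,\partial)$ be a bounded complex of projective $A$--modules. Put
\[
G=\prod_i\End_A(X^i),\qquad G_J=\prod_i\Hom_A(X^i,JX^i),
\]
and let $C\subseteq G$ be the subalgebra of chain maps. We equip $G$ with the
$R$--bilinear form $\langle g,f\rangle=\sum_i(-1)^i\tr(g^if^i)$.

\begin{lemma}\label{L:lift}
If $g\in G$ satisfies $\langle g,C\rangle\subseteq tR$, then there is a chain map
$g'\in C$ with $\bar g'=\bar g$.
\end{lemma}

\begin{proof}
The module $C$ is the kernel of $f\mapsto\partial f-f\partial$, a linear map between
free modules of finite rank over the discrete valuation ring $R$. So $C$ is a direct
summand of the $R$--module $G$, and $\langle g,-\rangle\colon C\to tR$ extends to a
linear map $G\to tR$. By Lemma \ref{L:dual}(a), this extension is
$\langle j,-\rangle$ for some $j\in G_J$. Then $g'=g-j$ satisfies $\bar g'=\bar g$
and $\langle g',C\rangle=0$. In particular, for every $i$ and every
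$h\colon X^{i+1}\to X^i$ we have
\[
0=\langle g',\partial h+h\partial\rangle
=(-1)^i\tr\bigl((\partial g'-g'\partial)h\bigr).
\]
By Lemma \ref{L:dual}(b), $g'$ is a chain map.
\end{proof}

\noindent
The following proposition is the key step of the proof.

\begin{proposition}\label{P:two}
If $X$ is indecomposable in the category of complexes, then the total number of
summands $P_+$ and $P_-$ in $\bigoplus_iX^i$ is at most two.
\end{proposition}

\begin{proof}
This number is $r=\dim_\kk\overline X$. Suppose that $r\ge3$. The algebra $C$ is
finite over the complete local ring $R$ and has no non-trivial idempotents, so it
is local \cite[Proposition 6.10]{CR}. Its image $\overline C$ in
$\End_\kk(\overline X)$ is therefore $\kk\cdot1\oplus\mathfrak n$, where
$\mathfrak n$ is a nilpotent ideal.

Each space $W=e_\pm\overline X{}^i$ is stable under $\overline C$. Choose in it a
basis adapted to the filtration
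$W\supseteq\mathfrak nW\supseteq\mathfrak n^2W\supseteq\cdots$. Together, these form
a basis $w_1,\dots,w_r$ of $\overline X$ in which \emph{every element of
$\overline C$ has all its diagonal entries equal}. Put $s_k=\pm(-1)^i$ if
$w_k\in e_\pm\overline X{}^i$.

The diagonal matrix $\bar g=\mathsf{diag}(s_1,-s_2,0,\dots,0)$ is $A$--linear and
preserves degrees. By projectivity it lifts to some $g\in G$. Let $f\in C$, and let
$\lambda$ be the common diagonal entry of $\bar f$. Lemma \ref{L:dual}(c) gives
\[
\langle g,f\rangle\equiv\sum_{k=1}^rs_k\,\bar g_{kk}\,\lambda
=\lambda-\lambda=0\pmod t .
\]
Hence $\bar g\in\overline C$ by Lemma \ref{L:lift}. But $\bar g_{11}\ne0$ and
$\bar g_{33}=0$, a contradiction.
\end{proof}

\section{Objects and morphisms of the category $\Dn$}\label{S:local}

From now on, $\Hom$ without a subscript is taken in $\Dn$. The letters
$\sigma,\tau,\epsilon,\eta$ denote signs.

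\begin{definition}\label{D:string}
Let $l\ge1$ and $\sigma=(-1)^l\tau$. Following \cite{BK}, the \emph{minimal string}
$\kS_\tau(l)$ is the complex
\[
P_\sigma\lar\underbrace{P_*\lar\cdots\lar P_*}_{l}\lar P_\tau
\]
with $P_\tau$ in degree $0$. The two outer differentials are given by arrows, and
the inner ones alternately by $u$ and $v$, in the unique way making consecutive
compositions zero.
\end{definition}

By \eqref{E:res} we have $\kS_\tau(1)\cong S_\tau$. It is convenient to label the
shifts of $P_\pm$ and of the minimal strings as follows. For integers $a<b$, put
\[
Q^\epsilon_a=M^\epsilon_{a,\infty}:=P_{(-1)^a\epsilon}[a]
\qquad\text{and}\qquad
M^\epsilon_{a,b}:=\kS_{(-1)^a\epsilon}(b-a)[a].
\]
Each shift receives exactly one label, and
$M^\epsilon_{a,b}[1]=M^{-\epsilon}_{a+1,b+1}$ for $a<b\le\infty$.

\begin{lemma}\label{L:string}
Let $a<b<\infty$. Morphisms into $M^\epsilon_{a,b}$ are the same in $\Dn$ as in
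$D^b(A\md)$. Moreover, in $\Dn$ there is a triangle
\begin{equation}\label{E:tri}
Q^\epsilon_b\xrightarrow{\ \theta_{a,b}\ }Q^\epsilon_a\xrightarrow{\ \pi\ }
M^\epsilon_{a,b}\lar Q^\epsilon_b[1],
\end{equation}
where $\pi$ is the inclusion of the last term and $\theta_{a,b}\ne0$.
\end{lemma}

\begin{proof}
After a shift, we deal with $\kS=\kS_\tau(l)$. We have $e_*P_+\cong O/(v)$ and
$e_*P_-\cong O/(u)$. The complex $e_*\kS$ is a segment of the exact complex
$\cdots\to O\xrightarrow{u}O\xrightarrow{v}O\to\cdots$, completed by the kernel on
the left and the cokernel on the right. So it is exact, which means that $\kS$ is
right orthogonal to all shifts of $P_*$. Lemma \ref{L:quot}(a) gives the first claim.

The projection $\kS/P_\tau\to P_\sigma[l+1]$ has its kernel in
$\Hot^b(\add(P_*))$, which gives the triangle. If its first morphism were zero,
$P_\sigma[l+1]$ would be a summand of $\kS$ in $\Dn$. This summand is non-zero, as
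$\Hom(P_\sigma,S_\sigma)=\kk$ by the first claim. However,
$\Hom(P_\sigma[l+1],\kS)=e_\sigma H^{-l-1}(\kS)=0$, since the first differential of
$\kS$ is injective.
\end{proof}

\begin{lemma}\label{L:homQ}
The space $\Hom(Q^\eta_j,Q^\epsilon_i)$ is zero unless $\eta=\epsilon$ and $j\ge i$.
In that case it is one-dimensional, spanned by
$\theta_{i,i+1}\cdots\theta_{j-1,j}$ (the identity if $j=i$).
\end{lemma}

\begin{proof}
Let $Q=Q^\eta_j$. The object $M^\epsilon_{i,i+1}$ is a shifted simple module. By
Lemma \ref{L:string}, the space $\Hom(Q,M^\epsilon_{i,i+1})$ has the basis $\pi$ if
$Q=Q^\epsilon_i$, and is zero otherwise. So $\Hom(Q,\pi)$ is surjective, and the same
holds for all shifts of $Q$. Hence \eqref{E:tri} gives short exact sequences
\[
0\lar\Hom(Q,Q^\epsilon_{i+1})\xrightarrow{\theta_{i,i+1}}\Hom(Q,Q^\epsilon_i)
\lar\Hom(Q,M^\epsilon_{i,i+1})\lar0 .
\]
The middle term vanishes for $i\gg0$ by Lemma \ref{L:quot}(b). The claim follows by
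descending induction on $i$.
\end{proof}

\begin{theorem}\label{T:main}
The following statements hold in $\Dn$.

\noindent
(a) The image of an indecomposable object of $\Hot^b(\Pro(A))$ is isomorphic to
$0$, $P_\tau[n]$, $P_\sigma[n]\oplus P_\tau[m]$ or $\kS_\tau(l)[n]$, for some signs
$\sigma,\tau$ and integers $m,n$ and $l\ge1$.

\noindent
(b) For $a<b\le\infty$ and $c<d\le\infty$ we have
\[
\Hom(M^\epsilon_{a,b},M^\eta_{c,d})\cong
\begin{cases}
\kk&\text{if }\eta=\epsilon\text{ and }c\le a<d\le b,\\
\kk&\text{if }\eta=-\epsilon\text{ and }a+1<c\le b+1<d,\\
0&\text{otherwise.}
\end{cases}
\]
In particular, $\Hom(P_\sigma,P_\tau[n])$ is $\kk$ if $n\le0$ and
$\tau=(-1)^n\sigma$, and is zero otherwise.

\noindent
(c) The objects $P_\tau[n]$ and $\kS_\tau(l)[n]$ are indecomposable and pairwise
non-isomorphic. Every object is a finite direct sum of them.

\noindent
(d) The category $\Dn$ is $\Hom$--finite and idempotent complete. The group
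$K_0(\Dn)$ is free with basis $[P_+],[P_-]$.
\end{theorem}

\begin{proof}
\textit{Proof of (a).} A bounded complex of projective modules is a finite direct
sum of complexes which are indecomposable in the category of complexes. So it
suffices to treat such a complex $X$. It has a finite filtration by subcomplexes
whose factors are the indecomposable summands of its terms, placed in their
degrees. The factors $P_*[n]$ vanish in $\Dn$, and by Proposition \ref{P:two} at
most two others occur. Hence $X$ is isomorphic in $\Dn$ to zero, to some
$Q^\epsilon_i$, or to the cone of a morphism $f\colon Q^\eta_j\to Q^\epsilon_i$. By
Lemmas \ref{L:string} and \ref{L:homQ}, $f$ is zero, an isomorphism, or a non-zero
multiple of $\theta_{i,j}$. Its cone is $Q^\epsilon_i\oplus Q^\eta_j[1]$, zero, or
$M^\epsilon_{i,j}$, respectively.

\smallskip\noindent
\textit{Proof of (b).} Let $N=M^\eta_{c,d}$. If $d<\infty$, then by Lemma
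\ref{L:homQ} the map $\Hom(Q^\epsilon_i,\theta_{c,d})$ is injective for all
$\epsilon$ and $i$. So $\Hom(Q^\epsilon_i,N)$ is its cokernel. For any $d\le\infty$
we obtain
\begin{equation}\label{E:interval}
\Hom(Q^\epsilon_i,M^\eta_{c,d})\cong
\begin{cases}
\kk&\text{if }\epsilon=\eta\text{ and }c\le i<d,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and the morphisms $\theta_{i,j}$ induce isomorphisms between the non-zero spaces.
This settles the case $b=\infty$. For $b<\infty$, use the exact sequence
\begin{multline*}
\Hom(Q^{-\epsilon}_{a+1},N)\to\Hom(Q^{-\epsilon}_{b+1},N)\to
\Hom(M^\epsilon_{a,b},N)\\
\to\Hom(Q^\epsilon_a,N)\to\Hom(Q^\epsilon_b,N).
\end{multline*}
The middle term is the kernel of the last map if $\eta=\epsilon$, and the cokernel of
the first map if $\eta=-\epsilon$. Now \eqref{E:interval} gives the formula.

\smallskip\noindent
\textit{Proof of (c).} By (b), each $M^\eta_{c,d}$ has endomorphism ring $\kk$. By
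\eqref{E:interval}, its isomorphism class determines $\eta$, $c$ and $d$. The last
assertion follows from the proof of (a).

\smallskip\noindent
\textit{Proof of (d).} Parts (b) and (c) give $\Hom$--finiteness. They also show that
every object is a finite direct sum of objects with local endomorphism rings, and in
such an additive category all idempotents split \cite[Corollary 4.4]{Krause}. The
classes $[P_\pm]$ generate $K_0(\Dn)$. They are independent, because
$X\mapsto\overline X$ induces a triangle functor $\Dn\to D^b(A/J\md)$ sending
$P_\pm$ to $S_\pm$.
\end{proof}

\noindent
Combining part (d) with Theorem \ref{T:blocks}, we get statement (I).

\begin{corollary}\label{C:blocks}
Completion at the nodes induces a triangle equivalence
$\Delta_Y(\YY)\simeq\Dn^p$.
\end{corollary}

\section{Relation to a gentle algebra}

Let $\Lambda$ be the algebra given by
\[
\xymatrix{
1\ar@/^/[rr]^{a}\ar@/_/[rr]_{c}&&2\ar@/^/[rr]^{b}\ar@/_/[rr]_{d}&&3}
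\qquad ba=0,\quad dc=0,
\]
and let $\Band(\Lambda)\subset D^b(\Lambda\md)$ consist of the objects isomorphic to
their Auslander--Reiten translate. As in \cite[Section 5]{BK}, a tilting theorem
translates Corollary \ref{C:blocks} into a statement about $\Lambda$. That theorem is
used nowhere else in this note.

\begin{corollary}\label{C:gentle}
The categories $\Dn$ and $\bigl(D^b(\Lambda\md)/\Band(\Lambda)\bigr)^\omega$ are
triangle equivalent.
\end{corollary}

\begin{proof}
Let $Y$ be an irreducible nodal plane cubic. Burban and Drozd
\cite[Section 7 and Corollary 6]{Tilting} constructed a triangle equivalence
$D^b(\Coh(\YY))\to D^b(\Lambda\md)$ taking $\cP(Y)$ onto $\Band(\Lambda)$. Apply
Corollary \ref{C:blocks} with $p=1$.
\end{proof}

\section{Further remarks on $\Dn$}

The Auslander--Reiten triangles, obtained in \cite{BK} by way of $\Lambda$, can be
read off from Theorem \ref{T:main}. We put $M^\epsilon_{b,b}=0$.

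\begin{proposition}\label{P:AR}
For $a<b<\infty$, there is an Auslander--Reiten triangle
\[
M^\epsilon_{a+1,b+1}\lar M^\epsilon_{a,b+1}\oplus M^\epsilon_{a+1,b}\lar
M^\epsilon_{a,b}\lar M^\epsilon_{a+1,b+1}[1].
\]
\end{proposition}

\begin{proof}
Let $M=M^\epsilon_{a,b}$ and $M'=M^\epsilon_{a+1,b+1}$. By Theorem \ref{T:main}(b),
exactly one indecomposable object has non-zero morphisms to both $M$ and
$M'[1]=M^{-\epsilon}_{a+2,b+2}$, namely $M$. So a non-zero $w\colon M\to M'[1]$
annihilates every non-isomorphism from an indecomposable object to $M$. Thus the
triangle $M'\to L\to M\xrightarrow{w}M'[1]$ is an Auslander--Reiten triangle in the
sense of \cite[I.4]{Happel}.

Since it does not split, each indecomposable summand of $L$ admits non-zero
non-invertible morphisms from $M'$ and to $M$. By Theorem \ref{T:main}(b), such a
summand is $M^\epsilon_{a,b+1}$ or $M^\epsilon_{a+1,b}$. As
$\Hom(Q^\eta_i,w)=0$ for all $\eta$ and $i$, the spaces $\Hom(Q^\epsilon_i,L)$ and
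$\Hom(Q^\epsilon_i,M\oplus M')$ have equal dimension. Taking $i=a$ and $i=a+1$ in
\eqref{E:interval} gives the multiplicities.
\end{proof}

\begin{remark}\label{R:AR}
It follows that the shifted minimal strings form two components of type
$\ZZ A_\infty$ in the quiver of irreducible morphisms, one for each $\epsilon$. By
Theorem \ref{T:main}(b), no non-zero morphism between the objects $Q^\epsilon_i$
factors through a sum of shifted minimal strings. So, by Lemma \ref{L:homQ}, the
remaining components are the two lines
$\cdots\to Q^\epsilon_{i+1}\to Q^\epsilon_i\to\cdots$.
\end{remark}

\begin{remark}
The shifted minimal strings are exactly the indecomposable objects of the thick
subcategory of $\Dn$ generated by $S_+$ and $S_-$. They belong to it by
\eqref{E:tri}, Lemma \ref{L:homQ} and the octahedral axiom. The objects $P_\pm$ do
not, since $\bigoplus_{\epsilon,i}\Hom(Q^\epsilon_i,N)$ is finite-dimensional for
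$N=S_\pm$ but not for $N=P_\pm$.
\end{remark}

\section{Summary}

For any nodal curve $Y$ over an algebraically closed field, we have recovered the
following results of Burban and Kalck.
\begin{itemize}
\item The block decomposition (I) of $\Delta_Y(\YY)$ is Corollary \ref{C:blocks}.
\item The properties (II), the classification (III) and the description (IV) of the
images of indecomposable complexes are Theorem \ref{T:main}, which contains
\cite[Theorem 4.8]{BK}. The only fact about indecomposable complexes that enters is
Proposition \ref{P:two}.
\item The Auslander--Reiten quiver is given by Proposition \ref{P:AR} and Remark
\ref{R:AR}, and the description in terms of $\Lambda$ by Corollary \ref{C:gentle}.
\end{itemize}

\end{document}
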